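\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ent}{\operatorname{Ent}}
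\newcommand{\step}[1]{\smallskip\noindent\underline{\textit{Step #1:}}}

\title{The Ergodic Limit of Singular Backward SDEs\\ with State Constraints and Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the vanishing discount limit for backward stochastic differential equations (BSDEs) that explode at the exit time of a domain, and for the associated control problem with state constraints. The drift, the volatility and the cost may depend on time and on the whole past of the state, through a memory with finite mean. We prove a pointwise bound on the martingale integrand which is uniform in the discount, and we show that the ergodic singular BSDE has a unique solution up to constants. The optimal constrained laws converge, in total variation on bounded time intervals, to a law which is optimal for the ergodic problem. This answers a question of Lise and Touzi. The finite mean condition is sharp: for every memory with infinite mean, there is a cost for which the optimal laws do not converge. The same limit is reached when a finite horizon tends to infinity, which yields the $Q$-process of uniformly elliptic diffusions with path-dependent volatility.
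\end{abstract}

\section{Introduction}

Keeping a non-degenerate diffusion in a domain $D$ forever requires a drift which blows up at the boundary. For a Brownian motion in a smooth bounded domain, Lasry and Lions \cite{LL} described the cheapest such drift through the solution of
\begin{equation}\label{eq:LL}
-\tfrac12\Delta u_\lambda+\tfrac1p|\nabla u_\lambda|^p+\lambda u_\lambda=h\ \text{ in } D,\qquad u_\lambda\to+\infty\ \text{ at }\partial D,
\end{equation}
where $1<p\le 2$. They proved that $|\nabla u_\lambda|\le C\dist(\cdot,\partial D)^{-1/(p-1)}$ uniformly in $\lambda$, and they deduced that $u_\lambda-u_\lambda(y^0)$ converges as $\lambda\to0$, for any $y^0\in D$. The limit solves the ergodic problem with state constraints. When $p=2$ and $h=0$, it describes Brownian motion conditioned never to leave $D$.

Lise and Touzi \cite{LT} recently extended the discounted theory to non-Markovian constraints and costs. In their work, \eqref{eq:LL} becomes a BSDE which explodes at the exit time. One of their aims is to build non-Markovian versions of the classical positive diffusions, and these appear only when the discount vanishes. They point out in \cite[Remark 3.19]{LT} that the uniform gradient bound needed for this limit is missing, since the Markovian proof uses second derivatives of $u_\lambda$. They ask whether the optimal laws converge to an optimal law of the ergodic problem.

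We answer this question for the controlled path-dependent equation
\begin{equation}\label{eq:state}
dX_s=\big(b_s(X)-\sigma_s(X)\alpha_s\big)\,ds+\sigma_s(X)\,dB_s ,
\end{equation}
with a running cost $g_s(X,\alpha_s)$, under the constraint that the exit time $\tau_D$ is infinite. If $H$ is the convex conjugate of $g$ and $W=B-\int\alpha\,ds$, the discounted value process solves
\begin{equation}\label{eq:BSDElambda}
dY^\lambda_s=\big(H_s(X,Z^\lambda_s)+\lambda Y^\lambda_s\big)\,ds+Z^\lambda_s\cdot dW_s,\quad s<\tau_D,\qquad \lim_{s\uparrow\tau_D}Y^\lambda_s=+\infty\ \text{ on }\{\tau_D<\infty\}.
\end{equation}
The dependence of $b$, $\sigma$ and $g$ on the past is measured by a probability distribution $\mu$ on the time lags, which we call the memory. No smallness or contraction is required. We show that \emph{the optimal laws converge for all data with memory $\mu$ if and only if $\mu$ has a finite mean}.

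Ergodic BSDEs were introduced by Fuhrman, Hu and Tessitore \cite{FHT}; see also \cite{DHT,Richou}. The closest path-dependent result is due to Lin, Lise and Touzi \cite{LLT}, from whom we take the idea of replacing the ergodic constant by a deterministic function of time. They consider additive noise, a Lipschitz Hamiltonian, exponentially fading memory and a contracting drift, and there is no constraint. Here the Hamiltonian is superlinear and the value is infinite on the boundary. Moreover, when the volatility is path-dependent, the laws issued from two different histories may be mutually singular at all future times \cite{HMS}. Two trajectories can then be kept close, but they cannot be made to coincide, and near the boundary a small error is enough to violate the constraint.

Our first result is a Lipschitz estimate on the value function which does not depend on the discount or on the horizon. For bounded $D$ and $p<2$, it gives $|Z^\lambda|\le C\dist(X,\partial D)^{-1/(p-1)}$, the bound of Lasry and Lions. The proof has two ingredients. First, we shadow an admissible trajectory by a second one, which is confined to a shrinking tube lying slightly further inside $D$. This combines the inward perturbations of Soner \cite{Soner} with the asymptotic couplings of Hairer, Mattingly and Scheutzow \cite{HMS} and of Kulik and Scheutzow \cite{KS}. The cost of shadowing is proportional to the energy of the first trajectory, for which no uniform bound is known at that stage. The second ingredient removes this circularity: we start shadowing at an optimal stopping time, after which the conditional energy is automatically bounded.

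We then prove that the ergodic singular BSDE has a unique solution which forgets its past. The convergence of the values, of the martingale integrands and of the optimal laws follows. The finite mean condition plays the role of the summable variation condition in Ruelle's theorem \cite{Walters}.

For quadratic costs, the finite horizon problem amounts to conditioning on survival. We thus obtain the $Q$-process of a diffusion with memory. For Markov diffusions this goes back to Pinsky \cite{Pinsky}. The criteria of Champagnat and Villemonais \cite{CV} and of O\c{c}afrain \cite{Ocafrain} rest on a minorization of the transition laws, which the mutual singularity above rules out. On the half-line, our limit includes Cox--Ingersoll--Ross processes with path-dependent volatility.

Two limitations should be stated. For $p=2$, our bound on $Z^\lambda$ exceeds the Markovian one by a logarithmic factor. In unbounded domains we need a confining drift or cost, so the driftless Bessel case is not covered.

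Section \ref{sec:framework} describes the model and Section \ref{sec:main} contains the statements. The uniform estimates are proved in Section \ref{sec:estimates}, and the ergodic limit in Section \ref{sec:limit}. Section \ref{sec:applications} treats conditioned diffusions and the counterexample.

\section{General framework}\label{sec:framework}

\subsection{Notations}

Fix $p\in(1,2]$ and $q\coloneqq p/(p-1)\ge2$. For $\xi>0$, let $\Phi_p(\xi)\coloneqq\xi^{2-q}$ if $p<2$ and $\Phi_2(\xi)\coloneqq-\log\xi$. Matrices carry the Euclidean norm, and $\E_\tau$ is the conditional expectation at a stopping time $\tau$.

The set $D\subset\R^d$ is either a bounded connected open set with $C^2$ boundary, or an open half-space. We fix $y^0\in D$ and use three elementary facts.
\begin{itemize}
\item A smooth truncation of $\dist(\cdot,D^c)$ gives a $1$-Lipschitz function $\bd:\overline D\to[0,\frac12]$ of class $C^2$ with bounded derivatives. It satisfies $0<\bd\le\dist(\cdot,D^c)$ in $D$, with equality on the right on $\{\bd<\bar\eta\}$ for some $\bar\eta>0$.
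\item Mollifying the inner normal gives a smooth field $\bn$ on $\R^d$ with bounded derivatives and $|\bn|\le1$, and a number $\eps_0\in(0,1]$, such that
\begin{equation}\label{eq:inward}
\dist\big(y+s\,\bn(y),D^c\big)\ge\tfrac12\big(\bd(y)+s\big),\qquad y\in D,\ 0\le s\le\eps_0 .
\end{equation}
\item Every $y$ with $\dist(y,D^c)\ge\eps_0/3$ is joined to $y^0$ by a polygonal line of length at most $C(1+|y|)$, which stays at distance at least $1/C$ from $D^c$ and is a Borel function of $y$.
\end{itemize}
We set
\[
V(y)\coloneqq1+|y|^q+\Phi_p(\bd(y)),\qquad \ell(y,a)\coloneqq1+|y|^q+|a|^q,\qquad O_n\coloneqq\{y\in D:V(y)<n\}.
\]
The open sets $O_n$ have compact closure in $D$ and increase to $D$.

Let $\Omega\coloneqq C(\R,\R^d)$, with the topology of locally uniform convergence, canonical process $X$ and filtration $(\F_t)$. We write $x_{\wedge t}$ for the path $x$ stopped at $t$, and $x^0$ for the constant path equal to $y^0$. Let
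\[
\DD\coloneqq\{(t,x)\in[0,\infty)\times\Omega:\ x_t\in D\}.
\]
A function $v$ on $\DD$ is non-anticipative if $v(t,x)=v(t,x_{\wedge t})$. Once an initial time $t$ is fixed, $\tau_O\coloneqq\inf\{s\ge t:X_s\notin O\}$.

\subsection{The path-dependent setting}

The memory is a probability measure $\mu$ on $[0,\infty)$. It defines
\[
\|x\|_t\coloneqq\int_{[0,\infty)}\Big(1\wedge\sup_{t-s\le r\le t}|x_r|\Big)\,\mu(ds).
\]
The coefficients $b_t(x)\in\R^d$, $\sigma_t(x)\in\R^{d\times d}$ and $g_t(x,a)\in\R$ are Borel functions, and
\[
H_t(x,z)\coloneqq\sup_{a\in\R^d}\{a\cdot z-g_t(x,a)\}.
\]

\begin{assumption}\label{ass:data}
There is $L\ge1$ such that the following holds for all $t\ge0$, $x,x'\in\Omega$ and $a,z,z'\in\R^d$.
\begin{itemize}
\item[] (A1.i)\ \ $|\sigma_t(x)|+|\sigma_t(x)^{-1}|\le L$, $\ |b_t(x)|\le L(1+|x_t|)$, and
\[
|\sigma_t(x)-\sigma_t(x')|\le L\|x-x'\|_t,\qquad |b_t(x)-b_t(x')|\le L\big(|x_t-x'_t|+\|x-x'\|_t\big).
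\]
\item[] (A1.ii)\ \ $L^{-1}(1+|a|^q)\le g_t(x,a)\le L\,\ell(x_t,a)$, and
\[
|g_t(x,a)-g_t(x',a)|\le L\big(\ell(x_t,a)+\ell(x'_t,a)\big)\|x-x'\|_t .
\]
\item[] (A1.iii)\ \ $g$ is convex in $a$, $H$ is $C^1$ in $z$, and
\[
H_t(x,z')\le H_t(x,z)+\nabla_zH_t(x,z)\cdot(z'-z)+L|z'-z|^p .
\]
\item[] (A1.iv)\ \ If $x_t\in D$, then $|x_t|^{q-2}\,x_t\cdot b_t(x)\le L\,g_t(x,a)-L^{-1}|x_t|^q$.
\end{itemize}
\end{assumption}

\begin{assumption}\label{ass:memory}
The memory has a finite mean: $\int s\,\mu(ds)<\infty$.
\end{assumption}

\begin{rmk}
Discrete delays, moving averages and maxima over moving windows are allowed, and $\mu=\delta_0$ is the Markov case. The model cost is $g=\frac1q|a|^q+h_t(x)$, with $h\ge1$ bounded and Lipschitz for $\|\cdot\|_t$. Positivity is only a normalization, since adding a constant to $g$ does not change the optimal controls. Condition (A1.iii) is Assumption 3 of \cite{LT}. The confinement condition (A1.iv) is automatic if $D$ is bounded. In a half-space it holds if $b_t(x)+\vartheta x_t$ is bounded for some $\vartheta>0$, or if $g_t(x,a)\ge c|x_t|^q$.
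\end{rmk}

The positive constants $c$ and $C$ change from line to line. They depend only on $p$, $L$, $\mu$, $D$ and $y^0$, unless a subscript indicates otherwise. In particular, they never depend on the discount, the horizon or the initial time.

Convexity and (A1.ii) give
\begin{equation}\label{eq:gLip}
|g_t(x,a)-g_t(x,a')|\le C\big(1+|x_t|+|a|+|a'|\big)^{q-1}|a-a'| .
\end{equation}
They also give $|H|\le C_K(1+|z|^2)$ and $|\nabla_zH|\le C_K(1+|z|)$ when $x_t$ lies in a compact set $K$. Taking convex conjugates in (A1.iii), we find
\begin{equation}\label{eq:gap}
\G_t(x,a,z)\coloneqq g_t(x,a)+H_t(x,z)-a\cdot z\ \ge\ c\,|a-\nabla_zH_t(x,z)|^q ,
\end{equation}
and $\G$ vanishes at $a=\nabla_zH_t(x,z)$.

\subsection{The constrained control problems}

A \emph{control from $(t,x)$} consists of a filtered probability space satisfying the usual conditions, a Brownian motion $B$, a progressive process $\alpha$ which is a.s.\ locally square integrable, and the solution $X$ of \eqref{eq:state} on $[t,\infty)$ with $X=x$ on $(-\infty,t]$. Its \emph{law} is the law of $X$. We abbreviate $g_s\coloneqq g_s(X,\alpha_s)$ and $\ell_s\coloneqq\ell(X_s,\alpha_s)$.

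Let $\P_{t,x}$ be the law for $\alpha=0$. Under $\P_{t,x}$, the process $W\coloneqq\int_t^\cdot\sigma^{-1}(dX-b\,ds)$ is a Brownian motion which generates the completed filtration. For a general control, $W=B-\int_t^\cdot\alpha\,ds$, and the law is absolutely continuous with respect to $\P_{t,x}$ on each $\F_S$; see \cite[Chapter 7]{LS}.

Let $\A^T(t,x)$ be the set of controls with $\tau_D\ge T$ a.s. We treat discounted and finite horizon problems together. For $\theta=(\lambda,T)$ in $\Theta\coloneqq([0,1]\times(1,\infty])\setminus\{(0,\infty)\}$ and $t<T$, let
\[
J^\theta(\alpha)\coloneqq\E\int_t^Te^{-\lambda(s-t)}g_s\,ds,\qquad u^\theta(t,x)\coloneqq\inf_{\alpha\in\A^T(t,x)}J^\theta(\alpha).
\]
A control in $\A^T(t,x)$ is $\eps$-optimal if $J^\theta(\alpha)\le u^\theta(t,x)+\eps$. We write $u^\lambda$ for $u^{(\lambda,\infty)}$.

\section{Main results}\label{sec:main}

Assumptions \ref{ass:data} and \ref{ass:memory} are in force everywhere, except in Theorem \ref{thm:sharp} and its proof.

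\subsection{Estimates uniform in the discount}

\begin{theorem}[Uniform estimates]\label{thm:estimates}
Let $\theta\in\Theta$ and $(t,x)\in\DD$ with $t\le T-1$.

\noindent{\rm(i)} For every $\eps\in(0,1]$,
\begin{equation}\label{eq:harnack}
c_\eps V(x_t)-\eps|x_t|^q-C_\eps\ \le\ u^\theta(t,x)-u^\theta(t,x^0)\ \le\ C\,V(x_t).
\end{equation}

\noindent{\rm(ii)} There is a function $\omega:[0,\infty]\to[0,\infty)$, depending only on $\mu$ and decreasing to $\omega(\infty)=0$, with the following property. If $N\in[0,\infty]$, $|x-x'|\le\eta$ on $[t-N,t]$ and $\eta+\omega(N)\le\bd(x_t)/24$, then
\begin{equation}\label{eq:lip}
|u^\theta(t,x)-u^\theta(t,x')|\le C\,\frac{V(x_t)}{\bd(x_t)}\,\big(\eta+\omega(N)\big).
\end{equation}

\noindent{\rm(iii)} Let $T=\infty$. Under $\P_{t,x}$, the process $Y^\lambda\coloneqq u^\lambda(\cdot,X)$ solves \eqref{eq:BSDElambda}, with
\begin{equation}\label{eq:Zbound}
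|Z^\lambda_s|\le C\,\frac{V(X_s)}{\bd(X_s)},\qquad d\P_{t,x}\otimes ds\text{-a.e. on }[t,\tau_D).
\end{equation}
The feedback $\hat\alpha^\lambda\coloneqq\nabla_zH(X,Z^\lambda)$ defines an optimal control.
\end{theorem}

Parts (i) and (ii) are proved in Section \ref{sec:estimates}, and part (iii) in Section \ref{sec:limit}. If $D$ is bounded, the right-hand side of \eqref{eq:Zbound} is of order $\bd^{-1/(p-1)}$ for $p<2$, and of order $|\log\bd|/\bd$ for $p=2$.

\begin{rmk}
The stochastic distance $\delta$ of \cite{LT} corresponds to $\bd(X)$, or to $X$ itself on the half-line. Both its drift and its volatility are path-dependent. Our controls may use extra randomness, but the minimizer $\hat\alpha^\lambda$ is a feedback. Hence, whenever the assumptions of \cite{LT} also hold, its law is the unique optimal law of \cite[Theorem 3.13]{LT}.
\end{rmk}

\subsection{Well-posedness of the ergodic singular backward SDE}

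For $N\ge1$, let $\mathcal T_N(t)$ be the set of paths $x$ such that $|x-x^0|\le1/N$ on $[t-N,t]$.

\begin{definition}\label{def:solution}
Let $v:\DD\to\R$ be continuous and non-anticipative, and let $\kappa(t)\coloneqq v(t,x^0)$. We call $v$ a solution of the ergodic singular BSDE if the following conditions hold.
\begin{itemize}
\item[\rm(a)] For every $(t,x)\in\DD$, there is a progressive process $Z$, a.s.\ square integrable on compact subsets of $[t,\tau_D)$, such that $Y\coloneqq v(\cdot,X)$ satisfies
\begin{equation}\label{eq:EBSDE}
dY_s=H_s(X,Z_s)\,ds+Z_s\cdot dW_s,\qquad t\le s<\tau_D,\quad \P_{t,x}\text{-a.s.}
\end{equation}
\item[\rm(b)] $v(t,x)-\kappa(t)$ satisfies the bounds \eqref{eq:harnack}, for some constants independent of $(t,x)$.
\item[\rm(c)] $\sup\{|v(t,x)-\kappa(t)|:\ t\ge0,\ x\in\mathcal T_N(t)\}\to0$ as $N\to\infty$.
\end{itemize}
\end{definition}

Condition (b) implies that $Y$ explodes at $\tau_D$. Condition (c) says that $v$ forgets the remote past. It cannot be dropped, since (a) and (b) are preserved when a bounded continuous function of $x_{-1}$ is added to $v$.

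We call the data \emph{autonomous} if $(b_t,\sigma_t,g_t)(x)=(b_0,\sigma_0,g_0)(x_{t+\cdot})$ for all $t\ge 0$.

\begin{theorem}[Existence and uniqueness]\label{thm:wellposed}
The ergodic singular BSDE has a unique solution $v$ with $v(0,x^0)=0$. It satisfies \eqref{eq:lip}, and $Z$ satisfies \eqref{eq:Zbound}. For autonomous data, there is a constant $\bar c$ such that
\[
v(t,x)=v(0,x_{t+\cdot})-\bar c\,t\qquad\text{and}\qquad \lim_{\lambda\to0}\lambda u^\lambda(0,x)=\bar c .
\]
\end{theorem}

\subsection{Convergence of the optimal laws}

\begin{theorem}[Ergodic limit]\label{thm:limit}
Let $v$ be the solution of Theorem \ref{thm:wellposed}, and let $x\in\Omega$ with $x_0\in D$.

\noindent{\rm(i)} The feedback $\hat\alpha\coloneqq\nabla_zH(X,Z)$ defines a control in $\A^\infty(0,x)$, with law $\hat\P_{0,x}$. As $S\to\infty$,
\begin{equation}\label{eq:ergopt}
J^{(0,S)}(\hat\alpha)=u^{(0,S)}(0,x)+o(S)=-\kappa(S)+o(S).
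\end{equation}
In particular, $\hat\alpha$ minimizes both the $\liminf$ and the $\limsup$ of $\frac1S\E\int_0^Sg_s\,ds$ over $\A^\infty(0,x)$.

\noindent{\rm(ii)} As $\theta\to(0,\infty)$ in $\Theta$, the functions $e^{-\lambda t}u^\theta(t,\cdot)-u^\theta(0,x^0)$ converge to $v$, uniformly on compact subsets of $\DD$. Moreover $Z^\lambda\to Z$ in $L^2(d\P_{0,x}\otimes ds)$ on $[0,S\wedge\tau_{O_n}]$, for all $S$ and $n$.

\noindent{\rm(iii)} Let $\P^\theta$ be the law of any $\eps_\theta$-optimal control for $u^\theta(0,x)$, where $\eps_\theta\to0$. Then, for every $S>0$,
\[
\sup_{E\in\F_S}\big|\P^\theta[E]-\hat\P_{0,x}[E]\big|\longrightarrow0\qquad\text{as }\theta\to(0,\infty).
\]
In particular, the laws of $\hat\alpha^\lambda$ converge to $\hat\P_{0,x}$ as $\lambda\to0$.
\end{theorem}

Theorems \ref{thm:wellposed} and \ref{thm:limit} are proved in Section \ref{sec:limit}. Assumption \ref{ass:memory} cannot be weakened.

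\begin{theorem}[Sharpness]\label{thm:sharp}
Let $\mu$ be any memory with infinite mean. Take $D=(-1,1)$, $y^0=0$, $p=2$, $b=0$ and $\sigma=1$. There is a bounded $h$ such that $g=\frac12a^2+h_t(x)$ satisfies Assumption \ref{ass:data}, while the following holds. The bounds \eqref{eq:harnack} fail, and for any choice of $1$-optimal controls for $u^\lambda(0,x^0)$, the law of $X_1$ has no weak limit as $\lambda\to0$.
\end{theorem}

\subsection{The case of conditioned diffusions}

\begin{corollary}[$Q$-process]\label{cor:Q}
Let $p=2$ and $g=\frac12|a|^2+h_t(x)$. For $x_0\in D$, define
\[
\mathsf Z_T(x)\coloneqq\E^{\P_{0,x}}\Big[e^{-\int_0^Th_s(X)ds}\,\mathbf 1_{\{\tau_D\ge T\}}\Big],\qquad
\frac{d\mathbb Q^T_x}{d\P_{0,x}}\coloneqq\frac{e^{-\int_0^Th_s(X)ds}\,\mathbf 1_{\{\tau_D\ge T\}}}{\mathsf Z_T(x)} .
\]
As $T\to\infty$, we have $\mathsf Z_T(x)/\mathsf Z_T(x^0)\to e^{-v(0,x)}$, and $\mathbb Q^T_x\to\hat\P_{0,x}$ in total variation on each $\F_S$. Moreover,
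\begin{equation}\label{eq:doob}
\frac{d\hat\P_{0,x}}{d\P_{0,x}}\Big|_{\F_S}=\mathbf 1_{\{\tau_D>S\}}\exp\Big(v(0,x)-v(S,X)-\int_0^Sh_s(X)\,ds\Big).
\end{equation}
\end{corollary}

For $h\equiv1$, the measure $\mathbb Q^T_x$ is the law of the path-dependent diffusion conditioned on $\{\tau_D\ge T\}$. Corollary \ref{cor:Q} and Theorem \ref{thm:sharp} are proved in Section \ref{sec:applications}.

\begin{example}
Let $D=(0,\infty)$, $b_t(x)=-\vartheta x_t$ with $\vartheta>0$, and $g=1+\frac12a^2$. Let $\sigma$ be any volatility satisfying (A1.i). By It\^o's formula,
\[
v(t,x)=-\log(x_t/y^0)-(1+\vartheta)t
\]
satisfies Definition \ref{def:solution}, with $Z=-\sigma(X)/X$. Therefore the discounted optimal laws and the conditioned laws have the same limit, under which $R\coloneqq X^2$ solves
\[
dR_s=\big(3\sigma_s(X)^2-2\vartheta R_s\big)\,ds+2\sigma_s(X)\sqrt{R_s}\,dB_s .
\]
This is a Cox--Ingersoll--Ross process with path-dependent volatility.
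\end{example}

\section{Uniform estimates}\label{sec:estimates}

This section uses only the definition of $u^\theta$. Given an initial time $t$ and $\lambda\in[0,1]$, we write $\varpi_s\coloneqq e^{-\lambda(s-t)}$.

\subsection{Energy inequalities}

The first inequality below says that a control with little future energy cannot be close to the boundary. The second says that the cost controls the energy.

\begin{lemma}\label{lem:energy}
Consider a control from $(t,x)\in\DD$ and a stopping time $\tau\ge t$.

\noindent{\rm(i)} If $\tau_D\ge T$ a.s., then $V(X_\tau)\le C\,\E_\tau\int_\tau^{\tau+1}\ell_s\,ds$ on $\{\tau<\infty,\ \tau+1\le T\}$.

\noindent{\rm(ii)} There is a constant $C_*\ge1$ such that, if $\tau\le\tau_D$,
\[
\E\Big[\varpi_\tau|X_\tau|^q\mathbf 1_{\{\tau<\infty\}}+\int_t^\tau\varpi_s\ell_s\,ds\Big]\le C_*\Big(|x_t|^q+\E\int_t^\tau\varpi_sg_s\,ds\Big).
\]
\end{lemma}

\begin{proof}
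(i) Let $I\coloneqq\E_\tau\int_\tau^{\tau+1}\ell_s\,ds\ge1$. For $s\in[\tau,\tau+1]$,
\[
|X_\tau|\le|X_s|+C\int_\tau^{\tau+1}\ell_r^{1/q}\,dr+\Big|\int_\tau^s\sigma\,dB\Big| .
\]
Raising to the power $q$, integrating in $s$ and conditioning, we get $|X_\tau|^q\le CI$.

Next, let $\eta\in(0,\frac12)$ and $\xi_s\coloneqq\bd(X_s)+\eta+(s-\tau)$. The drift of $\xi$ is bounded by $C\ell^{1/q}$. Its diffusion coefficient is bounded, and has norm at least $1/L$ when $\xi<\bar\eta$. The functions $-\Phi_p'$ and $\Phi_p''$ are positive multiples of $\xi^{1-q}$ and $\xi^{-q}$. So the drift of $\Phi_p(\xi)$ is at least
\[
c\,\xi^{-q}\mathbf 1_{\{\xi<\bar\eta\}}-C\xi^{1-q}\ell^{1/q}\ \ge\ -C\ell ,
\]
by Young's inequality and $(q-1)p=q$. The martingale part has a bounded integrand, and $\xi_{\tau+1}\ge1$. Hence $\Phi_p(\bd(X_\tau)+\eta)\le1+CI$, and we let $\eta\to0$.

(ii) By (A1.iv), Young's inequality and (A1.ii), the drift of $|X|^q$ before $\tau_D$ is at most
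\[
qLg_s-qL^{-1}|X_s|^q+C|X_s|^{q-1}|\alpha_s|+C|X_s|^{q-2}\ \le\ Cg_s-c\,\ell_s .
\]
Since $\varpi$ is non-increasing, the claim follows from It\^o's formula for $\varpi|X|^q$, localization and Fatou's lemma.
\end{proof}

\subsection{Tubes and shadowing}

In this subsection we fix a filtered probability space with a Brownian motion $B$, a stopping time $\tau$, and a continuous adapted process $X'$ given on $(-\infty,\tau]$. We work on an event of $\F_\tau$ on which $\tau$ is finite, and we write $s=\tau+r$. A \emph{continuation} of $X'$ is a solution of \eqref{eq:state} after $\tau$, driven by $B$, for some control process $\alpha'$. We write $g'_s$ and $\ell'_s$ for its cost and energy.

\begin{lemma}[Tube]\label{lem:tube}
Let $d\Gamma=\beta\,ds+\gamma\,dB$ with $\Gamma_\tau=X'_\tau$, where $\beta$ and $\gamma$ are a.s.\ locally square integrable. Let $R$ and $k$ be positive $\F_\tau$-measurable functions of time, with $R$ locally Lipschitz and $k$ locally bounded. Assume that
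\[
|\sigma_s(x')-\gamma_s|\le k_sR_s
\]
for every $s\ge\tau$ and every path $x'$ which extends $X'$ and satisfies $|x'-\Gamma|\le R$ on $[\tau,s]$. Then there is a continuation with $|X'-\Gamma|<R$ and
\begin{equation}\label{eq:tubedrift}
|b_s(X')-\sigma_s(X')\alpha'_s-\beta_s|\le|\dot R_s|+(q+2)\,k_s^2R_s\,\phi_s .
\end{equation}
Here $\phi\ge1$ is an It\^o process, the drift of $\phi^q$ is at most $k^2(C-\phi^q)$, and $\E_\tau[\phi^q_{\tau+r}]\le C$ for all $r\ge0$.
\end{lemma}

\begin{proof}
Set $X'\coloneqq\Gamma+R\zeta$ and $\phi\coloneqq(1-|\zeta|^2)^{-1}$, where $\zeta_\tau=0$ and
\[
d\zeta=\Sigma\,dB-(q+2)k^2\phi\,\zeta\,ds,\qquad \Sigma\coloneqq R^{-1}\big(\sigma(X')-\gamma\big).
\]
The coefficients are locally Lipschitz in $\zeta$ for the uniform norm. So there is a unique solution until $|\zeta|$ reaches $1$, and $|\Sigma|\le k$ until then. Using $\phi|\zeta|^2=\phi-1$, the drift of $\phi^q$ is
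\begin{align*}
&q\phi^{q+1}|\Sigma|^2+2q(q+1)\phi^{q+2}|\Sigma^{\top}\zeta|^2-2q(q+2)k^2\phi^{q+2}|\zeta|^2\\
&\qquad\le qk^2\big(3\phi^{q+1}-2\phi^{q+2}\big)\le k^2(C-\phi^q).
\end{align*}
By localization, $|\zeta|$ never reaches $1$. The process $\exp(\int_\tau^sk^2)\,(\phi_s^q-C)$ is a local supermartingale, bounded from below on bounded intervals by an $\F_\tau$-measurable quantity. This gives the moment bound. Finally,
\[
dX'=\big(\beta+\dot R\zeta-(q+2)k^2R\phi\,\zeta\big)\,ds+\sigma(X')\,dB ,
\]
which defines $\alpha'$ and yields \eqref{eq:tubedrift}.
\end{proof}

A deterministic tube brings the state near $y^0$ and keeps it there at a bounded cost per unit time.

\begin{lemma}[Parking]\label{lem:park}
Let $X'_\tau\in D$ and $\rho\in(0,1]$. There is a continuation which stays in $D$ and satisfies $|X'_s-y^0|\le\rho$ for $s\ge\tau+1$. For every $\lambda\in[0,1]$ and every stopping time $\tau'\ge\tau$,
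\[
\E_\tau\int_\tau^{\tau'}e^{-\lambda(s-\tau)}\ell'_s\,ds\le C_\rho\Big(V(X'_\tau)+\E_\tau\int_\tau^{\tau'}e^{-\lambda(s-\tau)}\,ds\Big).
\]
\end{lemma}

\begin{proof}
Let $y\coloneqq X'_\tau$ and $\delta\coloneqq\bd(y)$. For $r\le\frac12$, let $\Gamma_s\coloneqq y+\eps_0(\sqrt{\delta^2+r}-\delta)\,\bn(y)$. By \eqref{eq:inward}, $\dist(\Gamma_s,D^c)\ge\frac{\eps_0}2\sqrt{\delta^2+r}$. For $r\in[\frac12,1]$, let $\Gamma$ follow a polygonal line to $y^0$ at a speed at most $C(1+|y|)$. For $r\ge1$, let $\Gamma=y^0$.

Take $R_s\coloneqq c_\rho(\delta^2+r\wedge\frac12)^{1/2}$, with $c_\rho$ so small that the tube lies in $D$ and $R\le\rho$. Lemma \ref{lem:tube} applies with $\gamma=0$ and $k=L/R$. It gives
\[
\ell'_s\le C_\rho\big((1+|y|^q)\mathbf 1_{\{r\le1\}}+R_s^{-q}\phi_s^q\big).
\]
Since $\int_0^{1/2}(\delta^2+r)^{-q/2}dr\le C(1+\Phi_p(\delta))$, the interval $[\tau,\tau+1]$ contributes at most $C_\rho V(y)$. After $\tau+1$, the functions $R$ and $k$ are constant, and bounded from above and below in terms of $\rho$. The bound on the drift of $\phi^q$ and localization then give, with $\tau''\coloneqq\tau'\vee(\tau+1)$,
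\[
k^2\,\E_\tau\int_{\tau+1}^{\tau''}e^{-\lambda(s-\tau)}\phi_s^q\,ds\le\E_\tau[\phi^q_{\tau+1}]+Ck^2\,\E_\tau\int_{\tau+1}^{\tau''}e^{-\lambda(s-\tau)}\,ds .\qedhere
\]
\end{proof}

To follow another trajectory forever, we need an integrable radius which dominates its own convolution with $\mu$. This is the only place where Assumption \ref{ass:memory} enters. Let
\[
\mathsf S\coloneqq e_1+e_2+\xi_1+\dots+\xi_\nu ,
\]
where all variables are independent, $e_1$ and $e_2$ are standard exponential, the $\xi_i$ have law $\mu$, and $\P[\nu=j]=2^{-j-1}$ for $j\ge0$. Define
\[
\psi_*(r)\coloneqq\P[\mathsf S>r],\quad r\in\R,\qquad\qquad \omega(N)\coloneqq\int_N^\infty\psi_*(r)\,dr .
\]
Then $\psi_*=1$ on $(-\infty,0]$ and $\omega(0)=2+\int s\,\mu(ds)<\infty$. The function $\psi_*$ is $C^1$, with $-\dot\psi_*(r)=\P[\mathsf S-e_1\le r<\mathsf S]\le\psi_*(r)$. Adding one more variable $\xi_i$ replaces $\nu$ by $\nu+1$, so $\int\psi_*(r-s)\,\mu(ds)\le2\psi_*(r)$.

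A \emph{gauge} is a function $\psi=\eta\,\psi_*+\psi_*(N+\cdot)$, where $\eta\in[0,1]$, $N\in[0,\infty]$ and $(\eta,N)\ne(0,\infty)$. Every gauge satisfies
\begin{equation}\label{eq:gauge}
0<\psi\le2,\qquad 0\le-\dot\psi\le\psi,\qquad \int\psi(r-s)\,\mu(ds)\le2\psi(r).
\end{equation}
In particular, $\psi\ge\psi(0)/3$ on $[0,1]$ and $\psi(0)\le\int_0^\infty\psi$. Writing $\psi(r)=-\int_r^\infty\dot\psi$, we also obtain, for $f\ge0$,
\begin{equation}\label{eq:ibp}
\int_0^hf\le a_0+a_1h\ \text{ for all }h\ge0\qquad\Longrightarrow\qquad\int_0^\infty\psi f\le(a_0+a_1)\int_0^\infty\psi .
\end{equation}

\begin{lemma}[Shadowing]\label{lem:shadow}
Let $(X,\alpha)$ be a control driven by $B$ and started before $\tau$. Let $\psi$ be a gauge such that $1\wedge|X_{\tau+r}-X'_{\tau+r}|\le\psi(r)$ for all $r\le0$. Let $M\ge1$, and let $m\ge1$ be a bounded deterministic function on $[0,\infty)$ with $\psi m\le M$. Let $G_r(z)\in\R^d$ be an $\F_\tau$-measurable field of class $C^{1,2}$ on $[0,\infty)\times\R^d$ such that $X'_\tau=X_\tau+G_0(X_\tau)$ and
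\begin{equation}\label{eq:G}
\begin{gathered}
|G|\le M\psi,\qquad|\nabla G|\le M\psi m,\qquad|\partial_rG|+|\nabla^2G|\le M\psi m^2,\\
\dist\big(z+G_r(z),D^c\big)\ge\psi(r)/M\quad\text{for all }z\in D .
\end{gathered}
\end{equation}
Then there is a continuation such that $X'_s\in D$ whenever $X_s\in D$, and
\begin{equation}\label{eq:shadow}
|g'_s-g_s|\le C_M\,\psi(r)\,m(r)\,\big(\ell_s+m(r)^q\phi_s^q\big),\qquad\text{where }\ \E_\tau[\phi_s^q]\le C .
\end{equation}
\end{lemma}

\begin{proof}
Let $\Gamma_s\coloneqq X_s+G_r(X_s)$ and $R_s\coloneqq\psi(r)/M$. By It\^o's formula and \eqref{eq:G},
\[
|\gamma_s-\sigma_s(X)|\le C_M\psi m,\qquad|\beta_s-b_s(X)+\sigma_s(X)\alpha_s|\le C_M\psi m\,(\ell_s^{1/q}+m).
\]
Let $x'$ extend $X'$ and stay in the tube up to time $s$. Then $|x'-X|\le2M\psi$ on $[\tau,s]$. Since $\psi$ is non-increasing, the assumption on the past and \eqref{eq:gauge} give
\[
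\|x'-X\|_s\le2M\int\psi(r-s')\,\mu(ds')\le4M\psi(r).
\]
Hence $|\sigma_s(x')-\gamma_s|\le C_M\psi m$, and Lemma \ref{lem:tube} applies with $k=C_Mm$. The last condition in \eqref{eq:G} shows that $X'_s\in D$ whenever $X_s\in D$.

The coefficients $b$ and $\sigma$ differ by at most $C_M\psi$ between $X$ and $X'$. Together with \eqref{eq:tubedrift} and the bound on $\beta$, this yields
\[
|\alpha'_s-\alpha_s|\le C_M\,\psi m\,(\ell_s^{1/q}+m\phi_s).
\]
As $\psi m\le M$, we also have $|X'_s|+|\alpha'_s|\le C_M(\ell_s^{1/q}+m\phi_s)$. Now \eqref{eq:shadow} follows from \eqref{eq:gLip} and (A1.ii).
\end{proof}

The fields $G$ will be built from the following maps. Fix a smooth $\chi:[0,\infty)\to[0,1]$, equal to $1$ near $0$ and to $0$ on $[1,\infty)$. If $\rho\in(0,1]$, $|y'-y|\le\rho$ and $\dist(y,D^c)\ge3\rho$, let
\[
F^{y,y'}_r(z)\coloneqq z+\chi(r/\rho^2)\,\chi(|z-y|/\rho)\,(y'-y).
\]
Then $F_0^{y,y'}(y)=y'$, the map $F^{y,y'}_r$ is the identity for $r\ge\rho^2$, and
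\begin{equation}\label{eq:F}
\dist\big(F^{y,y'}_r(z),D^c\big)\ge\rho\wedge\dist(z,D^c).
\end{equation}

\subsection{An optimal time for shadowing}

The next proposition bounds the oscillation of the value and the energy of good controls at the same time.

\begin{proposition}\label{prop:key}
Let $\theta\in\Theta$, $t\le T-1$ and $(t,x),(t,x')\in\DD$. Let $\alpha\in\A^T(t,x)$ have finite cost. For every $\eps\in(0,1]$ and every stopping time $\tau$ with values in $[t,T]$,
\[
u^\theta(t,x')+\frac{\eps}{C_*}\,\E\int_t^\tau\varpi_s(\ell_s-A_\eps)\,ds\ \le\ J^\theta(\alpha)+\eps|x_t|^q+C\,V(x'_t)+C_\eps ,
\]
where the constant $A_\eps$ depends only on $\eps$ and on the data.
\end{proposition}

\begin{proof}
Let $A\ge1$ be a constant, to be chosen in Step 3.

\step{1} \emph{The stopping time.} By Lemma \ref{lem:energy}(ii), $\E\int_t^T\varpi\ell\,ds<\infty$. Also $\int_t^T\varpi\,ds<\infty$, because $\theta\ne(0,\infty)$. The reward $s\mapsto\int_t^s\varpi(\ell-A)$ is thus continuous on $[t+1,T]$, including at $T=\infty$. It is bounded from below and has an integrable supremum. For such rewards, the expectation is maximized by some stopping time $\tau^*$ with values in $[t+1,T]$; see \cite[Appendix D]{KaS}.

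Compare $\tau^*$ with the stopping time equal to $(\tau^*+h)\wedge T$ on an arbitrary event of $\F_{\tau^*}$, and to $\tau^*$ elsewhere. We find that, on $\{\tau^*<\infty\}$,
\begin{equation}\label{eq:future}
\E_{\tau^*}\int_{\tau^*}^{(\tau^*+h)\wedge T}e^{-\lambda(s-\tau^*)}\ell_s\,ds\le Ah\qquad\text{for all }h\ge0 .
\end{equation}
Let $E\coloneqq\{\tau^*<\infty,\ \tau^*+1\le T\}$. By \eqref{eq:future} and Lemma \ref{lem:energy}(i), $V(X_{\tau^*})\le CA$ on $E$.

\step{2} \emph{A control from $x'$.} Fix $\rho_0\in(0,1]$ such that the closed ball of radius $\rho_0$ around $y^0$ lies in $D$. On the space of the control $\alpha$, start from $(t,x')$ the parking control of Lemma \ref{lem:park} with radius $\rho_0$. Use it until the stopping time $\tau'$ equal to $\tau^*$ on $E$ and to $T$ outside $E$. Since $\tau'\le\tau^*+1$,
\begin{equation}\label{eq:parkcost}
\E\int_t^{\tau'}\varpi g'\,ds\le C_0\Big(V(x'_t)+\E\int_t^{\tau^*}\varpi\,ds\Big),
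\end{equation}
where $C_0\ge1$ does not depend on $A$.

On $E$, the points $X_{\tau^*}+\frac{\eps_0}2\bn(X_{\tau^*})$ and $X'_{\tau^*}$ lie in a compact subset of $D$ which depends only on $A$. By connectedness, they are the endpoints of a chain $y_0,\dots,y_n$ with $|y_j-y_{j-1}|\le\rho$ and $\dist(y_j,D^c)\ge3\rho$, where $n$ and $\rho\in(0,1]$ depend only on $A$. Taking the intermediate points in a fixed finite set makes the chain $\F_{\tau^*}$-measurable. Let
\[
G_r(z)\coloneqq F_r^{y_{n-1},y_n}\circ\dots\circ F_r^{y_0,y_1}\Big(z+\tfrac{\eps_0}2\,\psi_*(r)\,\bn(z)\Big)-z .
\]
For $r\le1$, this field and its derivatives are bounded by $C_A$, and $\psi_*\ge1/3$. For $r\ge1$, it equals $\frac{\eps_0}2\psi_*\bn$. With \eqref{eq:inward} and \eqref{eq:F}, we see that \eqref{eq:G} holds for $\psi=\psi_*$, $m=1$ and $M=C_A$. The condition on the past in Lemma \ref{lem:shadow} is void, as $\psi_*=1$ on $(-\infty,0]$.

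We continue $X'$ after $\tau^*$ on $E$ by Lemma \ref{lem:shadow}. The resulting control belongs to $\A^T(t,x')$. By \eqref{eq:shadow}, \eqref{eq:future} and \eqref{eq:ibp},
\begin{equation}\label{eq:joincost}
\E_{\tau^*}\int_{\tau^*}^T\varpi\,|g'-g|\,ds\le C_A\qquad\text{on }E .
\end{equation}

\step{3} \emph{Comparison of the costs.} Since $g\ge0$, the bounds \eqref{eq:parkcost} and \eqref{eq:joincost} give
\[
u^\theta(t,x')\le J^\theta(\alpha)-\E\int_t^{\tau^*}\varpi g\,ds+C_0\,\E\int_t^{\tau^*}\varpi\,ds+C_0V(x'_t)+C_A .
\]
By Lemma \ref{lem:energy}(ii), and again because $g\ge0$,
\[
\E\int_t^{\tau^*}\varpi g\,ds\ \ge\ \eps\,\E\int_t^{\tau^*}\varpi g\,ds\ \ge\ \frac{\eps}{C_*}\,\E\int_t^{\tau^*}\varpi\ell\,ds-\eps|x_t|^q .
\]
The choice $A=A_\eps\coloneqq C_0C_*/\eps$ proves the claim for $\tau=\tau^*$. For a general $\tau$, the optimality of $\tau^*$ gives
\[
\E\int_t^{\tau}\varpi(\ell-A)\,ds\le A+\E\int_t^{\tau\vee(t+1)}\varpi(\ell-A)\,ds\le A+\E\int_t^{\tau^*}\varpi(\ell-A)\,ds .\qedhere
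\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:estimates}{\rm-(i)}]
The value is finite by Lemma \ref{lem:park}. For the upper bound, apply Proposition \ref{prop:key} to nearly optimal controls from $(t,x^0)$, with $\tau=t$ and $\eps=1$. For the lower bound, apply it to nearly optimal controls from $(t,x)$, with $x'=x^0$ and $\tau=t+1$, and use Lemma \ref{lem:energy}(i) at time $t$.
\end{proof}

Taking $x'=x$ and $\eps=1$ in Proposition \ref{prop:key}, we also find that every $1$-optimal control from $(t,x)$ satisfies
\begin{equation}\label{eq:energybound}
\E\int_t^{(t+h)\wedge T}\varpi_s\ell_s\,ds\le C\big(V(x_t)+h\big),\qquad h\ge0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:estimates}{\rm-(ii)}]
We may assume $(\eta,N)\ne(0,\infty)$. Let $\psi\coloneqq\eta\psi_*+\psi_*(N+\cdot)$. Then $1\wedge|x_{t+r}-x'_{t+r}|\le\psi(r)$ for $r\le0$, and $\psi(0)\le\eta+\omega(N)$. We bound $u^\theta(t,x')-u^\theta(t,x)$ from above under the weaker condition $\eta+\omega(N)\le\bd(x_t)/12$. The roles of $x$ and $x'$ can then be exchanged, because $\bd(x'_t)\ge\bd(x_t)/2$ and $V(x'_t)\le CV(x_t)$.

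Let $\rho\coloneqq\bd(x_t)/6$ and $y\coloneqq x_t+\frac{\eps_0}2\psi(0)\bn(x_t)$. By \eqref{eq:inward}, $\dist(y,D^c)\ge3\rho$. Moreover $|x'_t-y|\le2\psi(0)\le\rho$. Define
\[
G_r(z)\coloneqq F_r^{y,x'_t}\Big(z+\tfrac{\eps_0}2\,\psi(r)\,\bn(z)\Big)-z,\qquad m\coloneqq\rho^{-1}\mathbf 1_{[0,\rho^2]}+\mathbf 1_{(\rho^2,\infty)} .
\]
We have $\psi m\le1$, and $\psi\ge\psi(0)/3$ on $[0,\rho^2]$. So \eqref{eq:G} holds with $M=C$.

Shadow a $1$-optimal control $\alpha$ from $(t,x)$ by Lemma \ref{lem:shadow}, with $\tau=t$. We use \eqref{eq:shadow} and \eqref{eq:energybound}, directly on $[0,\rho^2]$ and through \eqref{eq:ibp} afterwards. This gives
\[
u^\theta(t,x')-J^\theta(\alpha)\le C\,\frac{\psi(0)}{\rho}\big(V(x_t)+\rho^{2-q}\big)+C\,V(x_t)\int_0^\infty\psi .
\]
Finally, $\rho^{2-q}\le CV(x_t)$ and $\int_0^\infty\psi\le C\eta+\omega(N)$. We conclude by letting $J^\theta(\alpha)\to u^\theta(t,x)$.
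\end{proof}

\section{Well-posedness and the ergodic limit}\label{sec:limit}

\subsection{From dynamic programming to backward SDEs}

Let
\[
v^\theta(t,x)\coloneqq e^{-\lambda t}u^\theta(t,x)-u^\theta(0,x^0).
\]
We use the dynamic programming principle in the following form. Let $t\le S<T$, let $O$ be $D$ or a set $O_n$ containing $x_t$, and let $\tau\coloneqq S\wedge\tau_O$. Then
\begin{equation}\label{eq:DPP}
v^\theta(t,x)=\inf\ \E\Big[\int_t^\tau e^{-\lambda s}g_s\,ds+v^\theta(\tau,X)\Big],
\end{equation}
where the infimum runs over the controls from $(t,x)$ with $\tau_D>\tau$ a.s. Moreover, an $\eps$-optimal control for $u^\theta(t,x)$ is $\eps$-optimal in \eqref{eq:DPP}. This is the principle of El Karoui and Tan \cite[Sections 2--3]{ET} for path-dependent controlled diffusions in weak formulation, with Borel costs valued in $[0,\infty]$. The constraint is encoded by an infinite cost.

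\begin{lemma}\label{lem:compact}
Let $S>0$. The functions $v^\theta$ with $T\ge S+2$ are equicontinuous at every $(t,x)\in\DD$ with $t\le S$. They are uniformly bounded on $\{t\le S,\ x_t\in K\}$, for every compact $K\subset D$.
\end{lemma}

\begin{proof}
We claim that, for $t\le S$, $x_t\in K$ and $h$ small enough in terms of $K$,
\begin{equation}\label{eq:time}
|v^\theta(t,x)-v^\theta(t+h,x_{\wedge t})|\le C_K\,h^{1/(q+1)} .
\end{equation}
Apply Lemma \ref{lem:tube} with $\Gamma\equiv x_t$, $R\equiv\eta\coloneqq h^{1/(q+1)}$ and $k=L/\eta$. This control costs at most $C_Kh\eta^{-q}$ on $[t,t+h]$. By \eqref{eq:DPP} and \eqref{eq:lip} with $N=\infty$,
\[
v^\theta(t,x)-v^\theta(t+h,x_{\wedge t})\le C_K(h\eta^{-q}+\eta).
\]
Conversely, take an $\eps$-optimal control with $\eps\le1$, and let $\varrho\coloneqq\sup_{[t,t+h]}|X-x_t|$. By \eqref{eq:energybound} and the H\"older and Burkholder--Davis--Gundy inequalities, $\E[\varrho^q]\le C_Kh^{q/2}$. Using \eqref{eq:lip} when $\varrho$ is small and \eqref{eq:harnack} otherwise, we get
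\[
v^\theta(t+h,X)\ge v^\theta(t+h,x_{\wedge t})-C_K(\varrho+\varrho^q).
\]
Since $g\ge0$, \eqref{eq:DPP} gives $v^\theta(t,x)+\eps\ge v^\theta(t+h,x_{\wedge t})-C_Kh^{1/2}$. This proves \eqref{eq:time}.

Equicontinuity follows from \eqref{eq:time} and \eqref{eq:lip}. Taking $x=x^0$ in \eqref{eq:time} gives $|v^\theta(t,x^0)|\le C(1+t)$, and boundedness follows from \eqref{eq:harnack}.
\end{proof}

The next lemma is the usual local verification argument.

\begin{lemma}\label{lem:local}
Let $\tau\coloneqq S\wedge\tau_{O_n}$. Let $(Y,Z)$ solve \eqref{eq:EBSDE} on $[t,\tau]$ under $\P_{t,x}$, with $Y$ bounded. Then $\hat\alpha\coloneqq\nabla_zH(X,Z)$ defines a control up to $\tau$, whose law has the density $\mathcal E(-\int\hat\alpha\cdot dW)_\tau$. Every control from $(t,x)$ satisfies
\begin{equation}\label{eq:identity}
\E\Big[\int_t^\tau g_s\,ds+Y_\tau\Big]=Y_t+\E\int_t^\tau\G_s\,ds,\qquad\text{where }\ \G_s\coloneqq\G_s(X,\alpha_s,Z_s).
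\end{equation}
\end{lemma}

\begin{proof}
Since $Y$ is bounded and $|H|\le C_n(1+|z|^2)$ before $\tau$, the martingale $\int Z\cdot dW$ is BMO on $[t,\tau]$ \cite[Theorem 7.2.1]{Zhang}. So is $\int\hat\alpha\cdot dW$, and its stochastic exponential is a uniformly integrable martingale \cite[Theorem 2.3]{Kazamaki}. Girsanov's theorem gives the first claim.

By absolute continuity, $Y$ and $Z$ are defined as functionals of $X$ on the space of any control. There, $dY=(H(X,Z)-\alpha\cdot Z)\,ds+Z\cdot dB$. Hence $Y+\int g-\int\G$ is a local martingale. We localize, and pass to the limit by bounded and monotone convergence.
\end{proof}

\begin{lemma}\label{lem:toBSDE}
Let $v$ be continuous and non-anticipative on $\DD$, and bounded on the sets $\{t\le S,\ x_t\in O_n\}$. Assume that $v$ satisfies \eqref{eq:lip}, and that it satisfies \eqref{eq:DPP} with $\lambda=0$ for all $S$ and all $O=O_n$. Then Definition \ref{def:solution}{\rm(a)} holds, and $Z$ satisfies \eqref{eq:Zbound}.
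\end{lemma}

\begin{proof}
\step{1} Let $\tau\coloneqq S\wedge\tau_{O_n}$. The terminal value $v(\tau,X)$ is bounded, and the generator is continuous in $z$ with at most quadratic growth. By Kobylanski \cite[Theorem 2.3]{Kobylanski}, equation \eqref{eq:EBSDE} has a solution $(Y,Z)$ on $[t,\tau]$ with $Y$ bounded and $Y_\tau=v(\tau,X)$. By Lemma \ref{lem:local} and \eqref{eq:gap}, $Y_t$ is the infimum in \eqref{eq:DPP}. So $Y_t=v(t,x)$.

For $s>t$, on $\{s<\tau\}$, the conditional law of $\P_{t,x}$ given $\F_s$ is $\P_{s,X}$, and $(Y,Z)$ a.s.\ solves the same equation under this law. Thus $Y_s=v(s,X)$ a.s.\ on $\{s<\tau\}$, and then for all $s\le\tau$ by continuity. Since $Z\,ds=d\langle Y,W\rangle$, the processes $Z$ obtained for different $S$ and $n$ agree. This proves (a).

\step{2} Fix $t\le s_1<s_2$ and a uniform partition $(t_i)$ of $[s_1,s_2]$ with mesh $h$. We work on $\{s_2<\tau_{O_n}\}$. Write $Y_{t_{i+1}}-Y_{t_i}=a_i+r_i$, where
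\[
a_i\coloneqq v(t_{i+1},X)-v(t_{i+1},X_{\wedge t_i}),\qquad r_i\coloneqq v(t_{i+1},X_{\wedge t_i})-v(t_i,X).
\]
The variable $r_i$ is $\F_{t_i}$-measurable, and $\max_i|r_i|\to0$ a.s.\ by continuity of $v$. Hence $\sum_ir_i\,\Delta_iW\to0$ in probability, where $\Delta_iW\coloneqq W_{t_{i+1}}-W_{t_i}$.

Let $\varrho_i\coloneqq\sup_{[t_i,t_{i+1}]}|X-X_{t_i}|$. For small $h$, \eqref{eq:lip} gives $|a_i|\le C\,(V/\bd)(X_{t_i})\,\varrho_i$. On $\{t_i<\tau_{O_n}\}$, the variable $\varrho_i|\Delta_iW|$ has conditional mean at most $Ch+o(h)$ and conditional variance $O(h^2)$, uniformly in $i$. Letting $h\to0$ in $\sum_i(a_i+r_i)\Delta_iW$, we obtain
\[
\Big|\int_{s_1}^{s_2}Z_s\,ds\Big|\le C\int_{s_1}^{s_2}\frac{V(X_s)}{\bd(X_s)}\,ds .
\]
As $s_1$, $s_2$ and $n$ are arbitrary, \eqref{eq:Zbound} follows.
\end{proof}

\subsection{Verification}

In this subsection and the next, constants may also depend on those in Definition \ref{def:solution}(b).

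\begin{proposition}\label{prop:verif}
Let $v$ be a solution of the ergodic singular BSDE, and let $(t,x)\in\DD$ and $S\ge t$.

\noindent{\rm(i)} The feedback $\hat\alpha=\nabla_zH(X,Z)$ defines a control in $\A^\infty(t,x)$. Its law $\hat\P_{t,x}$ satisfies
\begin{equation}\label{eq:hatenergy}
\hat\E_{t,x}\Big[V(X_S)+\int_t^S\ell_s\,ds\Big]\le C\big(V(x_t)+S-t\big).
\end{equation}

\noindent{\rm(ii)} Identity \eqref{eq:identity} holds with $\tau=S$ for every control in $\A^{S+1}(t,x)$ with $\E\int_t^{S+1}\ell_s\,ds<\infty$.

\noindent{\rm(iii)} $|\kappa(S)-\kappa(t)|\le C(1+S-t)$.
\end{proposition}

\begin{proof}
We start with (ii). By Lemma \ref{lem:energy}(i), $V(X_\tau)\le C\,\E_\tau\int_t^{S+1}\ell_s\,ds$ for all stopping times $\tau\in[t,S]$. By (b), the variables $v(S\wedge\tau_{O_n},X)$ are therefore uniformly integrable. So we may let $n\to\infty$ in \eqref{eq:identity}.

We now construct $\hat\P_{t,x}$ by the extension argument used in \cite[Section 5]{LT}. Let $\tau_n\coloneqq n\wedge\tau_{O_n}$ for large $n$, and let $P_n$ be the law of $\hat\alpha$ on $\F_{\tau_n}$, given by Lemma \ref{lem:local}. These laws are consistent. With $\tau\coloneqq S\wedge\tau_n$, identity \eqref{eq:identity} reads
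\[
v(t,x)=\E^{P_n}\Big[\int_t^\tau g_s\,ds+v(\tau,X)\Big].
\]
Bound the first term from below by Lemma \ref{lem:energy}(ii), and the second by (b) with $\eps=1/C_*$. The terms $C_*^{-1}|X_\tau|^q$ cancel, and we get
\begin{equation}\label{eq:Pn}
c\,\E^{P_n}\Big[V(X_\tau)+\int_t^\tau\ell_s\,ds\Big]\le\kappa(t)-\E^{P_n}[\kappa(\tau)]+C\,V(x_t).
\end{equation}
If $n>S$, then $V(X_\tau)=n$ on $\{\tau_n\le S\}$. Hence $P_n[\tau_n\le S]\to0$. A consistent family with this property for all $S$ extends uniquely to a probability measure on the path space \cite[Theorem 1.3.5]{SV}. We call it $\hat\P_{t,x}$. Under this measure $\tau_n\to\infty$ a.s., so $\tau_D=\infty$ a.s., and $W+\int\hat\alpha\,ds$ is a Brownian motion. Letting $n\to\infty$ in \eqref{eq:Pn},
\begin{equation}\label{eq:Phat}
c\,\hat\E_{t,x}\Big[V(X_S)+\int_t^S\ell_s\,ds\Big]\le\kappa(t)-\kappa(S)+C\,V(x_t).
\end{equation}
For $x=x^0$, this gives $\kappa(S)\le\kappa(t)+C$. Applying (ii) to the parking control from $(t,x^0)$, and using (b) and Lemma \ref{lem:energy}(i), we get $\kappa(t)\le\kappa(S)+C(1+S-t)$. This proves (iii), and then \eqref{eq:hatenergy} follows from \eqref{eq:Phat}.
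\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:estimates}{\rm-(iii)}]
Lemma \ref{lem:local} and Step 1 of the proof of Lemma \ref{lem:toBSDE} involve only bounded time intervals. They remain valid for the cost $e^{-\lambda s}g$, whose Hamiltonian is $e^{-\lambda s}H(x,e^{\lambda s}z)$. Applied to $v^\theta$, they show that $Y^\lambda$ solves the equation in \eqref{eq:BSDElambda}. The explosion follows from \eqref{eq:harnack}. Step 2 of the same proof, applied to $u^\lambda$, gives \eqref{eq:Zbound}.

Let $P_n$ be the law of $\hat\alpha^\lambda$ on $\F_{\tau_n}$, and let $\tau\coloneqq S\wedge\tau_n$. Then
\[
u^\lambda(t,x)=\E^{P_n}\Big[\int_t^\tau\varpi g\,ds+\varpi_\tau u^\lambda(\tau,X)\Big].
\]
As for \eqref{eq:Pn}, Lemma \ref{lem:energy}(ii), \eqref{eq:harnack} and $u^\lambda(\cdot,x^0)\ge0$ bound $\E^{P_n}[\varpi_\tau V(X_\tau)]$ uniformly in $n$. So the laws $P_n$ extend to a control in $\A^\infty(t,x)$. Since $u^\lambda\ge0$, monotone convergence shows that its cost is at most $u^\lambda(t,x)$.
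\end{proof}

We shall use the standard entropy bound for changes of drift. Let $Q$ be the law of a control $\alpha$ from $(t,x)$, and let $\Ent_\tau$ denote the relative entropy on $\F_\tau$. For $\tau=S\wedge\tau_{O_n}$,
\begin{equation}\label{eq:entropy}
\Ent_\tau\big(Q\,|\,\hat\P_{t,x}\big)\le\frac12\,\E\int_t^\tau|\alpha_s-\hat\alpha_s(X)|^2\,ds .
\end{equation}
To see this, replace $\alpha$ by its optional projection on the filtration of $X$, and apply Girsanov's theorem and Jensen's inequality \cite{Follmer,LS}. If $\tau_D>S$ a.s., letting $n\to\infty$ gives \eqref{eq:entropy} for $\tau=S$.

\subsection{Uniqueness of solutions}

\begin{proposition}\label{prop:unique}
Any two solutions $v$ and $v'$ of the ergodic singular BSDE differ by a constant.
\end{proposition}

\begin{proof}
Let $w\coloneqq v-v'$ and $w^0(t)\coloneqq w(t,x^0)$. By (b), $|w(t,x)-w^0(t)|\le CV(x_t)$. Let $\overline w(t)$ and $\underline w(t)$ be the supremum and the infimum of $w(t,\cdot)$. We mark with a prime the optimal laws of $v'$.

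Apply Proposition \ref{prop:verif}(ii) to both solutions along the same control. For $(t,x),(t,x')\in\DD$ and $S\ge t$, this gives
\begin{equation}\label{eq:subsuper}
w(t,x)\le\hat\E'_{t,x}[w(S,X)],\qquad w(t,x')\ge\hat\E_{t,x'}[w(S,X)].
\end{equation}
In particular, $\overline w$ is non-decreasing and $\underline w$ is non-increasing.

\step{1} \emph{The difference is bounded.} By Lemma \ref{lem:energy}(i) and \eqref{eq:hatenergy},
\[
\int_t^{t+h}\Big(\hat\E'_{t,x}[V(X_s)]+\hat\E_{t,x'}[V(X_s)]\Big)\,ds\le C\big(V(x_t)+V(x'_t)+h\big).
\]
Taking $h$ large, we find a time $S_0\ge t$, depending on $(t,x,x')$, such that
\begin{equation}\label{eq:S0}
\hat\E'_{t,x}[V(X_{S_0})]+\hat\E_{t,x'}[V(X_{S_0})]\le C .
\end{equation}
Here $C$ does not depend on $(t,x,x')$. Then \eqref{eq:subsuper} with $S=S_0$ gives $\overline w(t)-\underline w(t)\le C$. So $\overline w$ and $\underline w$ have finite limits $\overline w_\infty\ge\underline w_\infty$ as $t\to\infty$.

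\step{2} \emph{Both laws visit a tube around $x^0$.} Let $N\ge1$ and $S\coloneqq S_0+N+1$. We claim that
\begin{equation}\label{eq:doeblin}
\hat\P_{t,x'}[\mathcal T_N(S)]\ge\pi_N\qquad\text{and}\qquad\hat\P'_{t,x}[\mathcal T_N(S)]\ge\pi_N ,
\end{equation}
where $\pi_N>0$ does not depend on $(t,x,x')$. The two proofs are identical, so we give the first one.

Consider the control from $(t,x')$ which follows $\hat\alpha$ until $S_0$, and then parks with radius $1/N$. Its law $Q$ is carried by $\mathcal T_N(S)$. Subtracting \eqref{eq:identity} at time $S_0$ from \eqref{eq:identity} at time $S$, we get
\[
\E\int_{S_0}^S\G_s\,ds=\E\Big[\int_{S_0}^Sg_s\,ds+v(S,X)-v(S_0,X)\Big]\le C_N .
\]
The inequality uses Lemmas \ref{lem:park} and \ref{lem:energy}(i), condition (b), Proposition \ref{prop:verif}(iii) and \eqref{eq:S0}. Since $q\ge2$, \eqref{eq:gap} and \eqref{eq:entropy} give $\Ent_S(Q\,|\,\hat\P_{t,x'})\le C_N$. By Jensen's inequality, any event of $\F_S$ with full $Q$-measure has $\hat\P_{t,x'}$-measure at least $e^{-C_N}$. This proves \eqref{eq:doeblin}.

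\step{3} \emph{The oscillation vanishes.} Let $\eps>0$. By (c), we can choose $N$ such that $|w(s,\cdot)-w^0(s)|\le\eps$ on $\mathcal T_N(s)$ for all $s$. The functions $\overline w_\infty-w$ and $w-\underline w_\infty$ are nonnegative. So \eqref{eq:subsuper} and \eqref{eq:doeblin} yield
\[
\overline w_\infty-w(t,x)\ge\pi_N\big(\overline w_\infty-w^0(S)-\eps\big),\qquad w(t,x')-\underline w_\infty\ge\pi_N\big(w^0(S)-\eps-\underline w_\infty\big).
\]
Adding these inequalities eliminates $S$. Optimizing over $x$ and $x'$, we obtain
\[
(\overline w_\infty-\underline w_\infty)-\big(\overline w(t)-\underline w(t)\big)\ge\pi_N\big(\overline w_\infty-\underline w_\infty-2\eps\big).
\]
The left-hand side tends to $0$ as $t\to\infty$. Hence $\overline w_\infty-\underline w_\infty\le2\eps$ for every $\eps>0$. Since $\underline w_\infty\le w\le\overline w_\infty$, the function $w$ is constant.
\end{proof}

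\subsection{Existence and convergence}

\begin{proof}[Proof of Theorem \ref{thm:wellposed} and of Theorem \ref{thm:limit}{\rm-(ii)}]
\step{1} Consider any sequence $\theta\to(0,\infty)$. The space $\DD$ is separable and metrizable. By Lemma \ref{lem:compact} and Ascoli's theorem, along a subsequence $v^\theta$ converges uniformly on compact sets to a continuous non-anticipative function $v$, with $v(0,x^0)=0$. The bounds \eqref{eq:harnack} and \eqref{eq:lip} pass to the limit, and they imply (b) and (c).

Let $\tau\coloneqq S\wedge\tau_{O_n}$. The variables $v^\theta(\tau,X)$ and $v(\tau,X)$ are uniformly bounded, and the control $\alpha=0$ has bounded cost up to $\tau$. So all controls which are $1$-optimal in \eqref{eq:DPP}, for $v^\theta$ or for $v$ with $\lambda=0$, belong to the class $\mathcal K$ defined by $\E\int_t^\tau\ell_s\,ds\le C_{n,S}$. On $\mathcal K$, the volatility is bounded and the drift is bounded in $L^q$. Hence the laws of $(\tau,X_{\wedge\tau})$ are tight in $\DD$. Therefore
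\begin{equation}\label{eq:uniform}
\sup_{\mathcal K}\ \E\Big[\int_t^\tau(1-e^{-\lambda s})\,g_s\,ds+|v^\theta-v|(\tau,X)\Big]\longrightarrow0 .
\end{equation}
It follows that $v$ satisfies \eqref{eq:DPP} with $\lambda=0$. By Lemma \ref{lem:toBSDE}, $v$ is a solution and $Z$ satisfies \eqref{eq:Zbound}. By Proposition \ref{prop:unique}, the limit does not depend on the subsequence, so the whole family converges.

\step{2} Let $T=\infty$ and $t=0$. On $[0,\tau]$, the processes $Z^\lambda$ and $Z$ are bounded uniformly in $\lambda$, by \eqref{eq:Zbound}. So the difference $\Delta\coloneqq(v^\theta-v)(\cdot,X)$ has a uniformly bounded drift. It\^o's formula under $\P_{0,x}$ gives
\[
\E\int_0^\tau|e^{-\lambda s}Z^\lambda_s-Z_s|^2\,ds\le\E[\Delta_\tau^2]+C_n\,\E\int_0^\tau|\Delta_s|\,ds ,
\]
which tends to $0$ by bounded convergence.

\step{3} Suppose that the data are autonomous, and let $h\ge0$. Then $(t,x)\mapsto v(t+h,x_{\cdot-h})$ is also a solution, so it equals $v+\kappa(h)$. Thus $\kappa$ is additive and continuous, that is, $\kappa(t)=-\bar c\,t$. The formula for $v$ follows. Finally, $u^\lambda(1,x^0)=u^\lambda(0,x^0)$, so
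\[
(e^{-\lambda}-1)\,u^\lambda(0,x^0)=v^\theta(1,x^0)\longrightarrow-\bar c .
\]
Together with \eqref{eq:harnack}, this gives $\lambda u^\lambda(0,x)\to\bar c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}{\rm-(iii)}]
Let $\alpha^\theta$ be the given controls, and let $\tau\coloneqq S\wedge\tau_{O_n}$. They are $\eps_\theta$-optimal in \eqref{eq:DPP}, so they eventually belong to $\mathcal K$. Apply \eqref{eq:identity} to the ergodic solution $v$ along $\alpha^\theta$. By \eqref{eq:gap} and \eqref{eq:uniform},
\begin{align*}
c\,\E\int_0^\tau|\alpha^\theta_s-\hat\alpha_s(X)|^q\,ds&\le\E\Big[\int_0^\tau g_s\,ds+v(\tau,X)\Big]-v(0,x)\\
&\le\eps_\theta+v^\theta(0,x)-v(0,x)+o(1)\longrightarrow0 .
\end{align*}
By H\"older's inequality, \eqref{eq:entropy} and Pinsker's inequality, $\P^\theta\to\hat\P_{0,x}$ in total variation on $\F_\tau$. If $E\in\F_S$, then $E\cap\{\tau_{O_n}>S\}\in\F_\tau$. Hence
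\[
\limsup_{\theta\to(0,\infty)}\ \sup_{E\in\F_S}\big|\P^\theta[E]-\hat\P_{0,x}[E]\big|\le\hat\P_{0,x}[\tau_{O_n}\le S],
\]
and the right-hand side tends to $0$ as $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}{\rm-(i)}]
Admissibility is Proposition \ref{prop:verif}(i). Let $S$ be large. By Proposition \ref{prop:verif}(ii), condition (b) and \eqref{eq:hatenergy}, for every $\eps\in(0,1]$,
\[
J^{(0,S)}(\hat\alpha)=v(0,x)-\hat\E_{0,x}[v(S,X)]\le-\kappa(S)+C\eps S+C_{\eps,x} .
\]
So $u^{(0,S)}(0,x)\le J^{(0,S)}(\hat\alpha)\le-\kappa(S)+o(S)$.

Conversely, let $\alpha$ be $1$-optimal for $u^{(0,S)}(0,x)$. By \eqref{eq:energybound}, there is $S'\in[S-\sqrt S-1,\,S-1]$ such that $\E\int_{S'}^{S'+1}\ell_s\,ds\le C_x\sqrt S$. Then $\E[V(X_{S'})]\le C_x\sqrt S$ by Lemma \ref{lem:energy}(i). Since $g\ge0$, Proposition \ref{prop:verif}(ii)--(iii) and (b) give
\[
J^{(0,S)}(\alpha)\ge v(0,x)-\E[v(S',X)]\ge-\kappa(S)-C_x\sqrt S .
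\]
This proves \eqref{eq:ergopt}. The last claim follows because $\A^\infty(0,x)\subset\A^S(0,x)$.
\end{proof}

\section{Conditioned diffusions and long memory}\label{sec:applications}

\begin{proof}[Proof of Corollary \ref{cor:Q}]
Let $\alpha\in\A^T(0,x)$ have law $Q$. By the entropy bound for changes of drift and Jensen's inequality,
\[
J^{(0,T)}(\alpha)\ge\Ent_T(Q\,|\,\P_{0,x})+\E^Q\int_0^Th_s\,ds\ge-\log\mathsf Z_T(x).
\]
Since $u^{(0,T)}$ is finite, $\mathsf Z_T(x)>0$. The measure $\mathbb Q^T_x$ has a bounded density, hence finite entropy. By F\"ollmer's theorem \cite{Follmer}, it is the law of a control with $\frac12\E\int_0^T|\alpha_s|^2ds=\Ent_T(\mathbb Q^T_x\,|\,\P_{0,x})$. For this control, both inequalities above are equalities.

So $u^{(0,T)}(0,x)=-\log\mathsf Z_T(x)$, and $\mathbb Q^T_x$ is the law of an optimal control. The two limits follow from Theorem \ref{thm:limit}. Finally, $H=\frac12|z|^2-h$ and $\hat\alpha=Z$. By \eqref{eq:EBSDE},
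\[
\mathcal E\Big(-\int Z\cdot dW\Big)_s=\exp\Big(Y_0-Y_s-\int_0^sh_r\,dr\Big),\qquad s<\tau_D .
\]
Since $\tau_D=\infty$ under $\hat\P_{0,x}$, this gives \eqref{eq:doob}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
\step{1} Let $\bar\mu(t)\coloneqq\mu([t-1,\infty))$ for $t\ge1$. Then $\bar\mu\le1$ and $\int_1^\infty\bar\mu=\infty$. Set $t_1\coloneqq1$. Given $t_n$, choose first $\lambda_n\in(0,1/n]$ and then $t_{n+1}\ge t_n+1$ such that
\[
\int_{t_n}^\infty e^{-\lambda_nt}\bar\mu(t)\,dt\ge t_n+n+2,\qquad\int_{t_{n+1}}^\infty e^{-\lambda_nt}\,dt\le1 .
\]
Let $f\coloneqq0$ on $[0,1)$ and $f\coloneqq(-1)^n\bar\mu$ on $[t_n,t_{n+1})$. Then $I(\lambda)\coloneqq\int_0^\infty e^{-\lambda t}f(t)\,dt$ satisfies $(-1)^nI(\lambda_n)\ge n$. Define
\[
h_t(x)\coloneqq2+f(t)\,\big((-1)\vee x_1\wedge1\big).
\]
For $t\ge1$ we have $\|x-x'\|_t\ge\bar\mu(t)\,(1\wedge|x_1-x'_1|)$. Hence $|h_t(x)-h_t(x')|\le2\|x-x'\|_t$, and Assumption \ref{ass:data} holds.

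\step{2} Let $J^\lambda_\circ$ and $u^\lambda_\circ$ be the cost and the value of the discounted problem with $f=0$. This problem is Markovian and autonomous, so $u^\lambda_\circ$ depends only on the current position. Theorem \ref{thm:estimates} applies to it with the memory $\delta_0$. For admissible controls from $(0,x^0)$, and for paths with $x_1\in D$,
\[
J^{(\lambda,\infty)}(\alpha)=J^\lambda_\circ(\alpha)+I(\lambda)\,\E[X_1],\qquad u^\lambda(1,x)=u^\lambda_\circ(x_1)+e^{\lambda}I(\lambda)\,x_1 .
\]
If $x_1\ne0$, the second formula shows that $u^\lambda(1,x)-u^\lambda(1,x^0)$ is unbounded in $\lambda$. So \eqref{eq:harnack} fails.

Now use Lemma \ref{lem:tube} on $[0,1]$, with radius $\frac16$ around the segment from $0$ to $-\frac23\operatorname{sgn}I(\lambda)$. This control has bounded cost on $[0,1]$, and $I(\lambda)X_1\le-\frac12|I(\lambda)|$. By \eqref{eq:DPP}, which does not use Assumption \ref{ass:memory}, and by \eqref{eq:harnack} for $u^\lambda_\circ\ge0$,
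\[
u^\lambda(0,x^0)\le u^\lambda_\circ(0)+C-\tfrac12|I(\lambda)| .
\]
Since $J^\lambda_\circ\ge u^\lambda_\circ(0)$, every $1$-optimal control satisfies $I(\lambda)\,\E[X_1]\le C-\frac12|I(\lambda)|$. Along the sequence $\lambda_n$, this gives
\[
(-1)^n\,\E[X_1]\le-\frac12+\frac Cn .
\]
As $X_1$ is bounded, its law has no weak limit.
\end{proof}

\end{document}
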